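# A short proof of the characterization of easily testable digraphs and colored graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner determined which digraphs, and which complete graphs edge-colored with at least three colors, have an induced removal lemma with polynomial bounds. The difficult part is a removal lemma for rainbow triangles, which he proved with $\delta=\varepsilon^{36}$. We give a short proof by symmetry and averaging that yields $\delta=(\varepsilon/3)^{12}$, and we treat all the hard cases with one construction. An optional refinement gives $\delta=\varepsilon^{3+o(1)}$ and determines the sample complexity up to logarithmic factors. The proofs are self-contained.

## 1. Introduction

An *$\ell$-coloring* is a complete graph whose edges are colored from a fixed palette of $\ell$ colors. Digraphs have no loops or parallel arcs, but may have antiparallel arcs. All copies are induced and are counted as vertex sets.

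Let $F$ be a digraph or an $\ell$-coloring with $f$ vertices. We say that $F$-freeness is *easily testable* if there is a constant $C$ such that the following holds for all small $\varepsilon>0$. Every $n$-vertex structure of the same kind with at most $\varepsilon^Cn^f$ copies of $F$ can be made $F$-free by changing at most $\varepsilon n^2$ pairs.

**Theorem 1** (Gishboliner [8]). *Let $F$ have $f\ge2$ vertices.*

1. *If $F$ is a digraph, then $F$-freeness is easily testable if and only if $f=2$.*
2. *If $F$ is an $\ell$-coloring with $\ell\ge3$, then $F$-freeness is easily testable if and only if $f=2$, or $\ell=3$ and $F$ is the rainbow triangle.*

### Previous work

Alon [2] and Alon and Shapira [4] began the classification of polynomial removal lemmas, and [4] covers digraphs with at least five vertices. Alon and Fox [3] proved a polynomial removal lemma for the induced four-vertex path. See [9] for a survey.

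Most of the work in Theorem 1 concerns the rainbow triangle. Call a 3-coloring, or a set of its vertices, *Gallai* if it contains no rainbow triangle. Gishboliner proved that, for small $\varepsilon$, a 3-coloring with at most $\varepsilon^{36}n^3$ rainbow triangles can be made Gallai by recoloring at most $\varepsilon n^2$ edges. I know of no other proof of a polynomial bound, and no better exponent.

### What is new

The main contribution is a short proof of the following stronger statement.

**Theorem 2.** *Let $0<\varepsilon\le1/8$. Every $n$-vertex 3-coloring with at most $(\varepsilon/3)^{12}n^3$ rainbow triangles can be made Gallai by recoloring at most $\varepsilon n^2$ edges.*

As in [3, 8], we find one approximately structured partition and then recurse. In [8], finding that partition takes many rounds of sampling, iteratively grown sets of forced vertices, a union bound over all partitions of a sample, and a cleanup of several exceptional sets.

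Here one rule defines the partition: *send each vertex to the first sampled vertex that it can reach by a red path through the sample.* We choose the sample size so that one more vertex rarely changes reachability. The analysis has one parameter and needs no degree conditions, exceptional sets or concentration estimates. Extending a partition from a sample is an idea of Goldreich, Goldwasser and Ron [10], and the use of the first suitable random vertex resembles the pivot algorithm of Ailon, Charikar and Newman [1].

Section 2 proves Theorem 2. Section 3 completes the proof of Theorem 1 by merging and shortening the three hardness constructions of [8]. Section 4, which is not needed for either theorem, refines the argument to give the following.

**Theorem 3.** *Let $0<\varepsilon\le 1/8$. Suppose an $n$-vertex 3-coloring cannot be made Gallai by recoloring at most $\varepsilon n^2$ edges. Then a sample of $O(\varepsilon^{-1}\log^3(1/\varepsilon))$ vertices contains a rainbow triangle with probability at least $2/3$. In particular, the coloring has $\Omega(\varepsilon^3n^3/\log^9(1/\varepsilon))$ rainbow triangles.*

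Throughout, a *sample* consists of independent uniformly random vertices, with repetitions allowed. We write $S+x$ for $S\cup\{x\}$.

## 2. Removing rainbow triangles

The colors are red, blue and green. Given a vertex partition, an edge is *crossing* if its ends lie in different parts. A *Gallai partition* is a partition into at least two parts such that the edges between any two parts all have one color, and at most two colors occur on crossing edges.

A triangle that meets more than one part of a Gallai partition is not rainbow. So if every part is Gallai, the whole coloring is Gallai.

We need Gallai's classical structure theorem [7] (see also [11]), and include an inductive proof for completeness.

**Lemma 4** (Gallai). *Let $T$ be a Gallai set with $|T|\ge2$.*

1. *For each color, all edges between two given components of that color on $T$ have one color.*
2. *Some color forms a disconnected graph on $T$.*

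*Proof.* (1) Let $yz$ be a red edge and let $x$ lie outside its red component. Neither $xy$ nor $xz$ is red, so they have the same color. Hence $x$ sees the whole component in one color. Applying this from both sides proves (1).

(2) Use induction, the case $|T|=2$ being clear. Suppose all three colors are connected on $T$, and pick $v\in T$. Some color, say red, is disconnected on $T-v$. Then $v$ has a red edge to every red component of $T-v$. It also has a blue edge $va$ and a green edge $vb$. Let $A$ and $B$ be the red components of $T-v$ containing $a$ and $b$.

Each component other than $A$ contains a vertex $w$ with $vw$ red, and the triangle $vaw$ forces $aw$ to be blue. By (1), all edges of $T-v$ leaving $A$ are blue. Likewise, all edges of $T-v$ leaving $B$ are green. But some edge leaves both $A$ and $B$, whether or not $A=B$. This is a contradiction. ∎

The next lemma is the heart of the proof.

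**Lemma 5.** *Let $k\ge16$ be an integer and let $M=k^3$. Consider a 3-coloring on a set $V$ with $|V|\ge2$, in which a sample of $M$ vertices is Gallai with probability at least $3/4$. Then some partition of $V$ can be made a Gallai partition by recoloring at most a $3/k$ fraction of its crossing edges.*

*Proof.* Let $v_1,\dots,v_M$ be a sample, and put $T_m=\{v_1,\dots,v_m\}$. Since $\Pr[|T_M|=1]\le1/4$, with probability at least $1/2$ the set $T_M$ is Gallai and has at least two vertices. By Lemma 4(2) there is a color, say red, such that with probability at least $1/6$ the set $T_M$ is Gallai and disconnected in red.

For $x,y\in T\subseteq V$, define
$$x\sim_T y\iff T\text{ is not Gallai, or }x\text{ and }y\text{ lie in the same red component of }T.$$
This is an equivalence relation on $T$. It is *monotone*: equivalent vertices remain equivalent when $T$ grows.

**Step 1: choose the sample size.** For $2\le m\le M$, let
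$$q_m=\Pr[v_1\not\sim_{T_m}v_2].$$
By symmetry, any two distinct indices in $\{1,\dots,m\}$ give the same probability. By monotonicity, $q_m$ is nonincreasing. With probability at least $1/6$ some $v_j$ is inequivalent to $v_1$ in $T_M$, so $q_M\ge1/(6M)$.

There is an $m$ with $k+2\le m\le M$ such that
$$q_{m-1}-q_m\le q_m/k^2. \tag{1}$$
Indeed, otherwise
$$q_{k+1}\ge(1+k^{-2})^{M-k-1}q_M\ge\frac{2^{k-1}}{6k^3}>1,$$
where we used $M-k-1\ge k^2(k-1)$ and $k\ge16$. Fix such an $m$.

**Step 2: define the partition.** Let $S=T_{m-2}$. For each $x\in V$, let
$$r(x)=\text{the first term }u\text{ of the sequence }v_1,\dots,v_{m-2},x\text{ with }u\sim_{S+x}x.$$
Partition $V$ according to the value of $r$.

Take $x=v_{m-1}$ and $y=v_m$, which are independent of the partition, and put $T=S+x+y$. We claim that
$$\Pr[r(x)\ne r(y)]\le(1+3/k)\,q_m. \tag{2}$$
If $r(x)\ne r(y)$, then one of the following three events occurs.

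**(a)** *$x\not\sim_Ty$.* This has probability $q_m$.

**(b)** *$x\sim_Ty$, but $x\not\sim_Tv_j$ for all $j\le k$.* Here $y$ is the only term of $v_1,\dots,v_k,y$ equivalent to $x$ in $T$. Exchanging $y$ with each of $v_1,\dots,v_k$ in turn gives $k$ disjoint events. Each has the same probability as (b) and is contained in (a). So (b) has probability at most $q_m/k$.

**(c)** *$x\sim_Ty\sim_Tv_j$ for some $j\le k$, and $r(x)\ne r(y)$.* Take the least such $j$. By monotonicity, $x\sim_{S+x}v_j$ would give $r(x)=v_j$, and $y\sim_{S+y}v_j$ would give $r(y)=v_j$. So for one of $z=x$ and $z=y$ we have
$$z\not\sim_{S+z}v_j\quad\text{but}\quad z\sim_Tv_j.$$
For each of the $2k$ choices of $z$ and $j$, the displayed event has probability $q_{m-1}-q_m$. By (1), event (c) has probability at most $2q_m/k$.

Adding the three bounds proves (2).

**Step 3: recolor.** Given $v_1,\dots,v_{m-2}$, call an edge $xy$ *good* if $x\not\sim_{S+x+y}y$. Good edges are crossing, because $r(x)$ is equivalent to $x$ and $r(y)$ is equivalent to $y$ in $S+x+y$.

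The expected number of good edges is $q_m|V|^2/2>0$. By (2), the expected number of crossing edges is at most $1+3/k$ times this. We can therefore fix $v_1,\dots,v_{m-2}$ so that there are $g>0$ good edges and at most $(1+3/k)g$ crossing edges. In particular, there are at least two parts.

Give each crossing edge $xy$ the original color of $r(x)r(y)$, using blue instead if that color is red. The result is a Gallai partition.

If $xy$ is good, then in the original coloring $S+x+y$ is Gallai and $x,y$ lie in different red components of it. These components contain $r(x)$ and $r(y)$ respectively. By Lemma 4(1), the edges $xy$ and $r(x)r(y)$ have the same color, which is not red. So every good edge keeps its color, and at most $3g/k$ edges change. ∎

*Proof of Theorem 2.* Let $k=\lceil2/\varepsilon\rceil$. Then $16\le k\le17/(8\varepsilon)$, so the number $t$ of rainbow triangles is at most $n^3/(4k^{12})$.

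If $|X|>\max(1,n/k)$, then a sample of $k^3$ vertices of $X$ contains a rainbow triangle with probability at most $t(k^3/|X|)^3\le1/4$. So Lemma 5 applies to $X$.

Start with the whole vertex set. As long as some part has more than $\max(1,n/k)$ vertices, split it and recolor its crossing edges by Lemma 5. This leaves the colors inside the new parts unchanged. At the end, make each remaining part monochromatic. The resulting coloring is Gallai, since every split is a Gallai partition.

Each edge is crossing in at most one split, and the final parts contain at most $n^2/(2k)$ edges in total. So the number of recolored edges is at most
$$\frac3k\binom n2+\frac{n^2}{2k}\le\frac{2n^2}{k}\le\varepsilon n^2. \qquad ∎$$

## 3. The hard cases

If $f=2$, then $F$-freeness is easily testable: change each pair that is a copy of $F$. Theorem 2 handles the rainbow triangle. The next proposition therefore completes the proof of Theorem 1, since $2^{-d^2}$ tends to zero faster than any fixed power of $(2f)^{-4d}$.

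**Proposition 6.** *Let $F$ be a digraph or an $\ell$-coloring with $\ell\ge3$, on $f\ge3$ vertices. Exclude the case where $F$ is the rainbow triangle and $\ell=3$. For every integer $d\ge1$ and all large $n$, some $n$-vertex structure of the same kind has at most $2^{-d^2}n^f$ copies of $F$, but needs at least $(2f)^{-4d}n^2$ changes to become $F$-free.*

The construction is that of Behrend [5] and Ruzsa and Szemerédi [12], in the form used in [2, 4], with the background colors chosen as in [8].

*Proof.* Let $V(F)=[f]$ and $L=2^d$. In a digraph, the *color* of a pair means its number of arcs, so the palette is $\{0,1,2\}$.

**Points and lines.** The squared norm takes at most $dL^2$ values on $[L]^d$. So some sphere contains a set $B\subseteq[L]^d$ with $|B|\ge L^d/(dL^2)$.

Take disjoint copies $W_1,\dots,W_f$ of $[fL]^d$, with $h=f(fL)^d$ points in total. For $a\in[L]^d$ and $s\in B$, call the $f$ points $a+(i-1)s\in W_i$, $i\in[f]$, a *line* with direction $s$. There are $p=L^d|B|$ lines. Two points of a line determine $a$ and $s$, so distinct lines share at most one point. We also have:

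> (∗) Suppose a cycle has one point in each of $W_{i_1},\dots,W_{i_u}$, in this order, where $i_1<\dots<i_u$. If each of its edges lies in a line, then the whole cycle lies in one line.

Indeed, the directions $s_1,\dots,s_u$ of its successive edges satisfy
$$(i_u-i_1)s_u=\sum_{j<u}(i_{j+1}-i_j)s_j.$$
So $s_u$ is a convex combination of the other directions with positive weights. They all lie on a sphere, so they are equal. Lines with a common point and the same direction coincide, which proves (∗).

**The structure.** Let $n\ge h$. Replace each point by a cluster of $b=\lfloor n/h\rfloor$ vertices, and add $n-hb$ further vertices. Let $V_i$ be the union of the clusters from $W_i$.

Whenever a line contains points of $W_i$ and $W_j$ with $i\ne j$, join all pairs between their clusters as $i$ and $j$ are joined in $F$. Call these pairs *planted*. All other pairs get a background color $\gamma$, chosen below. Single background arcs are oriented arbitrarily unless stated otherwise.

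**Many changes are needed.** Choose one vertex from each cluster, uniformly and independently. The lines give $p$ copies of $F$ on the chosen vertices, no two sharing a pair. Any set of changes that destroys all copies of $F$ must therefore include at least $p$ pairs of chosen vertices. A given pair is chosen with probability at most $b^{-2}$. So the number of changes is at least
$$pb^2\ge\frac{L^{2d}}{dL^2}\cdot\frac{n^2}{4h^2}=\frac{n^2}{4d\,4^df^{2d+2}}\ge(2f)^{-4d}n^2.$$

**There are few copies.** We choose the background so that every copy of $F$ contains a cycle of planted pairs visiting distinct sets $V_i$ in increasing order.

*Case 1: some triangle of $F$ misses a color.* Let $\gamma$ be that color. Then every copy of $F$ contains a planted triangle.

Otherwise the palette has three colors and every triangle of $F$ is rainbow. The edges at each vertex then have distinct colors, so $f\le4$.

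*Case 2: $f=4$.* The color classes of $F$ are its three perfect matchings. Say $12,34$ have color $\alpha$ and $23,41$ have color $\beta$, and let $\gamma$ be the third color. Every copy of $F$ contains a cycle colored $\alpha,\beta,\alpha,\beta$, which must be planted. Pairs of color $\alpha$ join $V_1$ to $V_2$ or $V_3$ to $V_4$. Pairs of color $\beta$ join $V_2$ to $V_3$ or $V_4$ to $V_1$. So the cycle visits $V_1,V_2,V_3,V_4$ in cyclic order.

*Case 3: $f=3$.* Then $F$ is a digraph. Label it so that $12$ has no arc, $23$ has two arcs and $13$ has one. Let $\gamma=1$, and orient the background arcs between $V_1$ and $V_3$ opposite to the arc of $F$ between $1$ and $3$. Consider a copy in which $x_i$ plays the role of $i$. The pair $x_1x_2$ is planted between $V_1$ and $V_2$, and $x_2x_3$ is planted between $V_2$ and $V_3$. Hence $x_i\in V_i$ for each $i$. The orientation of $x_1x_3$ now shows that it is planted too.

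In each case, (∗) shows that every copy of $F$ has three vertices in the clusters of a single line. Since $p\le L^{2d}$ and $fb\le n/L^d$, the number of copies is at most
$$p(fb)^3n^{f-3}\le n^f/L^d=2^{-d^2}n^f. \qquad ∎$$

## 4. A nearly optimal sample size

Theorem 3 follows from two refinements of Section 2. The first applies the exchange argument of (b) to event (c) as well.

**Lemma 7.** *There is an absolute constant $C$ such that Lemma 5 holds for every integer $k\ge2$ with $M=\lceil Ck\ln^2k\rceil$.*

*Proof.* Keep the notation of Lemma 5, and let $H=\sum_{j\le k}1/j$. For $j\le k<m$, put
$$a_j(m)=\Pr[v_m\not\sim_{T_m}v_i\text{ for all }i\le j],\qquad \Phi_m=\sum_{j=1}^k\frac{a_j(m)}j.$$
Then $q_m\le\Phi_m\le Hq_m$. As before $q_M\ge1/(6M)$, so $\Phi_{k+1}/\Phi_M\le6MH$.

For large $C$ we have $(1+1/(kH))^{M-k-1}>6MH$ for all $k\ge2$. Hence, in place of (1), we can choose $m$ with $k+2\le m\le M$ and
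$$\Phi_{m-1}-\Phi_m\le\frac{\Phi_m}{kH}\le\frac{q_m}k.$$

Only the estimate for (c) used (1). If (c) occurs, then for some $j\le k$ and one of $z=x$ and $z=y$, both of the following hold:

- in $S+z$, the vertex $z$ is equivalent to none of $v_1,\dots,v_j$;
- in $T$, it is equivalent to $v_j$ and to none of $v_1,\dots,v_{j-1}$.

Exchanging $v_j$ with each of $v_1,\dots,v_j$ in turn gives $j$ disjoint events of the same probability. In each of them, $z$ is equivalent to one of $v_1,\dots,v_j$ in $T$ but to none of them in $S+z$. Their total probability is therefore at most $a_j(m-1)-a_j(m)$.

Dividing by $j$ and summing over $j$ and $z$, we find that (c) has probability at most $2(\Phi_{m-1}-\Phi_m)\le2q_m/k$. The rest of the proof is unchanged. ∎

The second refinement allows a larger relative error in smaller parts.

*Proof of Theorem 3.* Choose an integer $K\ge2$ with $(4+3\ln K)/(2K)\le\varepsilon$ and $K=O(\varepsilon^{-1}\log(1/\varepsilon))$. For each set $X$ with $|X|>\max(1,n/K)$, put
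$$k_X=\lceil K|X|/n\rceil,\qquad M_X=\lceil Ck_X\ln^2k_X\rceil.$$

Suppose that Lemma 7 applies to every such $X$ with $k=k_X$. Split and recolor recursively as in the proof of Theorem 2, stopping at parts of size at most $\max(1,n/K)$. When $X$ is split, write $X_x$ for the new part containing $x$. This split costs at most
$$\frac3{k_X}\cdot\frac12\sum_{x\in X}(|X|-|X_x|)\le\frac{3n}{2K}\sum_{x\in X}\Bigl(1-\frac{|X_x|}{|X|}\Bigr).$$

Fix $x$ and sum its terms $1-|X_x|/|X|$ over the splits that involve it. The last term is at most $1$. Each earlier term is at most $\ln(|X|/|X_x|)$, and these logarithms telescope to at most $\ln K$. Including the final parts, the total cost is at most
$$\frac{3n^2(1+\ln K)}{2K}+\frac{n^2}{2K}\le\varepsilon n^2,$$
contrary to assumption.

So for some such $X$, a sample of $M_X$ vertices of $X$ contains a rainbow triangle with probability greater than $1/4$. Take a sample of $N\ge20M_Xn/|X|$ vertices of the whole coloring. A single value $N=O(K\log^2K)$ meets this requirement for every $X$.

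By Chebyshev's inequality, at least $10M_X$ of the sampled vertices fall in $X$ with probability at least $4/5$. Conditioned on which terms of the sample fall in $X$, those terms are independent and uniform in $X$. So the sample contains a rainbow triangle with probability at least $\frac45(1-(3/4)^{10})>2/3$.

Finally, if there are $t$ rainbow triangles, the union bound gives $t(N/n)^3\ge2/3$. ∎

**Sharpness.** The sample size in Theorem 3 is optimal up to the logarithmic factor. For $\varepsilon\le1/16$, blow up a rainbow triangle into monochromatic parts $A,B,B'$ with $|A|=\lceil4\varepsilon n\rceil$ and $|B|=|B'|$, for a large $n$ of suitable parity. Each edge lies in at most $|B|$ of the $|A||B|^2$ rainbow triangles, so at least $|A||B|>\varepsilon n^2$ recolorings are needed. Every rainbow triangle meets $A$, so finding one with probability $2/3$ requires a sample of size $\Omega(1/\varepsilon)$.

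**Cographs.** The proofs of Lemmas 5 and 7 and Theorem 3 also apply to graphs with no induced four-vertex path, known as cographs [6]. Regard edges and non-edges as two colors, and use partitions whose crossing pairs all have one color. Replace Lemma 4(2) by Seinsche's theorem [13]: a cograph with at least two vertices is disconnected or has a disconnected complement. The sample bound is unchanged. So a graph that needs more than $\varepsilon n^2$ changes to become a cograph has $\Omega(\varepsilon^4n^4/\log^{12}(1/\varepsilon))$ induced four-vertex paths, compared with $(\varepsilon/100)^{16}n^4$ in [3].

## References

1. N. Ailon, M. Charikar and A. Newman, Aggregating inconsistent information: ranking and clustering, *J. ACM* 55 (2008), Article 23.
2. N. Alon, Testing subgraphs in large graphs, *Random Structures Algorithms* 21 (2002), 359–370.
3. N. Alon and J. Fox, Easily testable graph properties, *Combin. Probab. Comput.* 24 (2015), 646–657. Preprint: Testing perfection is hard, arXiv:1110.2828.
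4. N. Alon and A. Shapira, A characterization of easily testable induced subgraphs, *Combin. Probab. Comput.* 15 (2006), 791–805.
5. F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Natl. Acad. Sci. USA* 32 (1946), 331–332.
6. D. G. Corneil, H. Lerchs and L. Stewart Burlingham, Complement reducible graphs, *Discrete Appl. Math.* 3 (1981), 163–174.
7. T. Gallai, Transitiv orientierbare Graphen, *Acta Math. Acad. Sci. Hungar.* 18 (1967), 25–66.
8. L. Gishboliner, A characterization of easily testable induced digraphs and $k$-colored graphs, arXiv:2201.11447 (2022).
9. L. Gishboliner and A. Shapira, Polynomial property testing, *Computer Science Review* 58 (2025), 100806.
10. O. Goldreich, S. Goldwasser and D. Ron, Property testing and its connection to learning and approximation, *J. ACM* 45 (1998), 653–750.
11. A. Gyárfás and G. Simonyi, Edge colorings of complete graphs without tricolored triangles, *J. Graph Theory* 46 (2004), 211–216.
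12. I. Z. Ruzsa and E. Szemerédi, Triple systems with no six points carrying three triangles, in *Combinatorics (Keszthely, 1976)*, Vol. II, North-Holland, 1978, 939–945.
13. D. Seinsche, On a property of the class of $n$-colorable graphs, *J. Combin. Theory Ser. B* 16 (1974), 191–193.
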